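\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathcal A}
\newcommand{\bB}{\mathcal B}
\newcommand{\bD}{\mathcal D}
\newcommand{\bN}{\mathcal N}
\newcommand{\bS}{\mathcal S}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Cyclic coverings of outer commutator values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F10; Secondary 20F12, 20F14}
\keywords{Outer commutator words; Verbal subgroups; Coverings}

\begin{abstract}
We show that if the values of an outer commutator word $\omega$ in a group $G$ lie in $m$ cyclic
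subgroups, then the verbal subgroup $\omega(G)$ is cyclic modulo a finite characteristic subgroup,
whose order is bounded in terms of $m$ and $\omega$.
That $\omega(G)$ is finite-by-cyclic was known for lower central words, and was an open problem
for derived words.
The main step is a theorem on pencils of homomorphisms from $\omega(G)$ to a vector space, which
holds in every group.
It is proved by extending the tree of $\omega$ as far as possible, and then studying the word on
products of cosets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega=\omega(x_1,\ldots,x_n)$ be a group word.
Given a group $G$, we write $G_\omega$ for the set of values of $\omega$ in $G$, and $\omega(G)$
for the {\em verbal subgroup} that they generate.
The words of interest to us are the {\em outer commutator words}.
These are the indeterminates, together with all commutators $[\alpha,\beta]$ of two outer
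commutator words with no indeterminate in common.
The most familiar examples are the lower central words $\gamma_i=[x_1,\ldots,x_i]$ and the derived
words $\delta_i$, whose verbal subgroups are the terms $G^{(i)}$ of the derived series.

Wilson \cite{Wil} proved that outer commutator words are {\em concise}: if $G_\omega$ is finite,
then so is $\omega(G)$.
Fern\'andez-Alcober and Morigi \cite{FM} gave a new proof, based on binary trees, and bounded
$|\omega(G)|$ in terms of $|G_\omega|$ alone.

A natural next step is to assume only that $G_\omega$ is covered by finitely many small subgroups.
Rog\'erio and Shumyatsky \cite{RS} showed that if $\omega$ is $\gamma_i$ or $\delta_i$, and the
covering subgroups are Chernikov, then $\omega(G)$ is Chernikov.
For coverings by finitely many {\em cyclic} subgroups, the following is known:
\begin{enumerate}
\item
If $\omega=\gamma_2$, then $G'$ is finite or cyclic.
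(Fern\'andez-Alcober and Shumyatsky, \cite{FS}.)
There is also a quantitative version for finite and profinite groups \cite{FMS}.
\item
If $\omega=\gamma_i$, then $\gamma_i(G)$ is finite-by-cyclic, although it need not be finite or
cyclic. (Cutolo and Nicotera, \cite{CN}.)
\end{enumerate}
Whether (ii) also holds for the derived words has remained open; see the discussions in
\cite{AS,AS2,DMS}.
For a general outer commutator word, the closest results that we know of concern profinite groups,
and their conclusion is that the closed verbal subgroup has finite rank \cite{AS,DMS}.
Our main result solves the problem for all outer commutator words and all groups.
It also allows cosets in the covering, and in the case of subgroups it provides a bound.

\begin{thmA}
Let $\omega$ be an outer commutator word in at least two indeterminates, and let $G$ be a group.
Then:
\begin{enumerate}
\item
The subgroup $\omega(G)$ is finite-by-cyclic if and only if $G_\omega$ is contained in the union
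of finitely many cosets of cyclic subgroups.
\item
If $G_\omega$ is contained in the union of $m$ cyclic subgroups, then $\omega(G)$ has a
characteristic subgroup with cyclic quotient whose order is finite and bounded in terms of $m$ and
$\omega$.
The same holds if $G$ is profinite, on replacing `cyclic' by `procyclic' and $\omega(G)$ by its
closure.
\end{enumerate}
\end{thmA}

The bound in (ii) comes from an ultraproduct argument, in the manner of the appendix of \cite{FM}.
It is not explicit, and we do not know if it can be made independent of $\omega$.

There is no analogue of Theorem A for abelian subgroups of rank $2$.
Let $G=\Z^3\rtimes V$, where $V$ consists of the four diagonal matrices with entries $\pm1$ and
determinant $1$.
Then the values of $\gamma_3$ lie in the three coordinate planes, while $\gamma_3(G)=(4\Z)^3$.

The real difficulty in Theorem A is to exclude a free abelian verbal subgroup of rank $2$ in which
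the values of $\omega$ lie on finitely many lines.
This is the purpose of our second result.

\begin{thmB}
Let $\omega$ be an outer commutator word, let $G$ be a group, and let $W$ be a vector space over a
field $K$ of characteristic $0$.
Let $f:\omega(G)\to W\otimes_K K^2$ be a group homomorphism, and suppose that
\[
f(G_\omega)\subseteq (W\otimes L_1)\cup\cdots\cup(W\otimes L_m)
\]
for some one-dimensional subspaces $L_1,\ldots,L_m$ of $K^2$.
Then the image of $f$ is contained in $W\otimes L$ for a single one-dimensional subspace $L$.
\end{thmB}

Our starting point is the tree method of \cite{FM}.
There one grafts new branches onto the tree of $\omega$ and, once the resulting words have been
factored out, finds values whose powers are again values.
Here we graft derived words onto the leaves for as long as Theorem B continues to fail.
However, the further extensions cannot now be factored out: each of them is mapped into a line, but
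different extensions may give different lines.
We therefore fix the arguments of $\omega$ gradually, one layer of the derived series at a time and
in an order dictated by the tree, and prove that the failure persists until only one tuple is left.
The tools for this are developed in Section \ref{boxes}; the idea of evaluating an outer commutator
word on cosets is familiar from the profinite setting, see for instance \cite{DMS}.
Theorems A and B are proved in Section \ref{proofs}.
In a short appendix we extend the theorem of Rog\'erio and Shumyatsky to all concise words.

\section{Outer commutator words on boxes}
\label{boxes}

We write $b^a=a^{-1}ba$ and $[b,a]=b^{-1}b^a$, and we follow \cite{FM} for the terminology on
trees.
The tree of an indeterminate is a single vertex, and the tree of $[\alpha,\beta]$ is formed by
joining the roots of the trees of $\alpha$ and $\beta$ to a new root, drawn below them.
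These two old roots are {\em companions}.
Each vertex is labelled by the corresponding subword, so that the leaves correspond to the
indeterminates.

A {\em rearrangement} of $\omega$ is a word obtained by interchanging some pairs of companions,
together with the subtrees above them.
The set $G_\omega$ is closed under conjugation and inversion \cite[Section 2]{FM}, and so it does
not change under rearrangements.
Also, $G^{(h)}\le\omega(G)$ if the tree of $\omega$ has height $h$.

\begin{dfn}
Let $\omega=\omega(x_1,\ldots,x_n)$ be an outer commutator word, and let $G$ be a group.
\begin{enumerate}
\item
A {\em box} is a product $\bB=B_1\times\cdots\times B_n$ of non-empty subsets of $G$, called its
{\em factors}.
If $\alpha$ is the label of a vertex, then $\bB_\alpha$ is the set of values of $\alpha$ on $\bB$,
and $\alpha(\bB)$ is the subgroup that they generate.
\item
Given $N\trianglelefteq G$, a box is {\em $N$-stable} if each factor lies in a single coset of $N$
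and is invariant under conjugation by $N$.
\end{enumerate}
\end{dfn}

If $\bB$ is $N$-stable, then each $\bB_\alpha$ also lies in a single coset of $N$ and is
$N$-invariant.
If the factors of $\bN=N_1\times\cdots\times N_n$ are normal subgroups, then $\omega(\bN)$ is the
iterated commutator subgroup $\omega(N_1,\ldots,N_n)$.
The next lemma is standard.
It follows by induction along the path from the $k$-th leaf to the root, from the identities
$[ab,c]=[a,c]^b[b,c]$ and $[c,ab]=[c,b][c,a]^b$.

\begin{lem}
\label{standard}
Let $\omega$ be an outer commutator word, and let $M\trianglelefteq G$.
\begin{enumerate}
\item
Let $N_1,\ldots,N_n\trianglelefteq G$ with $M\le N_k$.
If two tuples of $N_1\times\cdots\times N_n$ differ only in the $k$-th entry, by an element of $M$,
then their values are congruent modulo $\omega(N_1,\ldots,N_{k-1},M,N_{k+1},\ldots,N_n)$.
\item
Write $(y,s)$ for the tuple with $k$-th entry $y$ and remaining entries $s$.
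If $y,z\in M$, then $\omega(yz,s)$ is the product, in some order, of the values of $\omega$ at two
tuples which are obtained from $(y,s)$ and $(z,s)$ by conjugating each entry by some element of $M$.
\end{enumerate}
\end{lem}

We will need an exact form of (ii), in which the conjugations are organized into a group action.
Let $p$ be a vertex with label $\alpha$, and let $p=p_1,p_2,\ldots,p_{t+1}$ be the path from $p$ to
the root.
For $j\le t$, let $q_j$ be the companion of $p_j$, and let $\beta_j$ be its label.
Any box splits as $\bB=\bA\times\bS$, where $\bA$ collects the factors above $p$, that is, those
belonging to the indeterminates of $\alpha$.
(If $p$ is the root, then $\bS$ is a point.)
For $g\in G$ and $s\in\bS$, we write $\omega(g,s)$ for the result of substituting $g$ for the
subword $\alpha$, and $s$ for the other indeterminates.

\begin{lem}
\label{action}
With this notation, let $M=M_1,M_2,\ldots,M_t$ be normal subgroups of $G$ such that, for every
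$j\le t$:
\begin{enumerate}
\item[(S1)]
The values on $\bB$ of the label of $p_j$ lie in a single coset of $M_j$.
\item[(S2)]
The factors above $q_j$ are invariant under conjugation by $M_j$.
\item[(S3)]
If $j<t$, then $[b,u]\in M_{j+1}$ for all $b\in\bB_{\beta_j}$ and $u\in M_j$.
\end{enumerate}
Then we can rearrange $\omega$ outside $\alpha$, and replace the factors of $\bS$ by conjugates, in
such a way that $\bB_\omega$ is preserved or inverted, and that there is a right action of $M$ on
$\bS$ satisfying
\begin{equation}
\label{cocycle}
\omega(ug,s)=\omega(u,s)\,\omega(g,s\cdot u)
\qquad\text{for all $u\in M$, $g\in G$, $s\in\bS$.}
\end{equation}
\end{lem}

\begin{proof}
We first bring $\omega$ to the form $[\beta_t,[\ldots,[\beta_1,\alpha]\ldots]]$.
Suppose that this has been done down to $p_j$, and that the new set $P$ of values at $p_j$ is the
old one or its inverse.
Put $Q=\bB_{\beta_j}$.
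Up to inversion, the old set of values at $p_{j+1}$ is $\{[b,a^\varepsilon]\mid b\in Q,\ a\in P\}$,
where $\varepsilon=\pm1$.
If $\varepsilon=1$, we leave the factors as they are.
If $\varepsilon=-1$, we fix $a_0\in P$ and conjugate the factors above $q_j$ by $a_0^{-1}$.
This has the desired effect, since $[b,a^{-1}]=[b^{a^{-1}},a]^{-1}$, and since
$Q^{a^{-1}}=Q^{a_0^{-1}}$ for all $a\in P$, by (S1) and (S2).
Conditions (S2) and (S3) are not affected.

Now let $s=(s_1,\ldots,s_t)$, where $s_j$ is an arbitrary tuple of arguments for $\beta_j$.
For $g\in G$, define
\[
c_0(g,s)=g,\qquad
c_j(g,s)=[\beta_j(s_j),c_{j-1}(g,s)],\qquad
(s\cdot g)_j=s_j^{\,c_{j-1}(g,s)},
\]
where tuples are conjugated entrywise.
From the identity $[b,cc']=[b,c][b^c,c']$ we get, by induction on $j$, that
\[
(s\cdot gh)_j=((s\cdot g)\cdot h)_j
\qquad\text{and}\qquad
c_j(gh,s)=c_j(g,s)\,c_j(h,s\cdot g).
\]
Thus we have an action of $G$, and the case $j=t$ gives (\ref{cocycle}).
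Finally, if $u\in M$ and $s\in\bS$, then $c_{j-1}(u,s)\in M_j$ by (S3), and so $s\cdot u\in\bS$ by
(S2).
\end{proof}

Next we show that the differences of $\omega$ along one coordinate are controlled by another box.

\begin{lem}
\label{differences}
Let $\bB$ be an $N$-stable box, put $Y=\bB_\omega$, and let $M\trianglelefteq G$ be such that
$B_kM=B_k$.
Then there are a rearrangement $\omega^*$ of $\omega$ and a box $\bD$, whose $k$-th factor is $M$
and whose other factors are conjugates of those of $\bB$, such that $\Delta=\bD_{\omega^*}$ has the
following properties:
\begin{enumerate}
\item
If $x,x'\in\bB$ differ only in the $k$-th entry, by an element of $M$, then
$\omega(x)^{-1}\omega(x')\in\Delta$.
\item
$\Delta\subseteq Y^{-1}Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $M\le N$, so that any such $\bD$ is $N$-stable.
We use induction on the height of $\omega$, taking $\Delta=M$ if $\omega=x_k$.

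Suppose that $\omega=[\beta,\alpha]$, where $x_k$ occurs in $\alpha$, and let $\Delta_0$ be the set
provided by induction for $\alpha$.
Put $Q=\bB_\beta$ and fix $a_0\in\bB_\alpha$.
Then $Q^a=Q^{a_0}$ for all $a\in\bB_\alpha$.
Since $[b,a]^{-1}[b,a']=[b^a,a^{-1}a']$, the set
\[
\Delta_1=\{[b,d]\mid b\in Q^{a_0},\ d\in\Delta_0\}
\]
satisfies (i) and (ii).

If $\omega=[\alpha,\beta]$ instead, then $Y=Y_1^{-1}$, where $Y_1$ is the set of values of
$[\beta,\alpha]$.
Put $\Delta=(\Delta_1^{-1})^{c^{-1}}$ with $c\in Y_1$.
This set has the required form, and it does not depend on $c$, because $\Delta_1$ is $N$-invariant.
For $c,c'\in Y_1$ we have $cc'^{-1}=((c^{-1}c')^{-1})^{c^{-1}}$, which gives (i).
The same identity shows that every element of $\Delta$ is conjugate under $N$ to an element of the
$N$-invariant set $Y_1Y_1^{-1}=Y^{-1}Y$, which gives (ii).
\end{proof}

The last lemma of this section is a form of conciseness for boxes.
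It plays the role of the power-closed series of \cite[Theorem B]{FM}.

\begin{lem}
\label{concise}
Let $G$ be a soluble group, let $N\trianglelefteq G$, and let $\bB$ be a box each of whose factors
is a coset of $N$ or a term of the derived series of $N$.
Put $Y=\bB_\omega$, and let $\mu$ be a homomorphism from $\langle Y^{-1}Y\rangle$ to a torsion-free
abelian group.
If $\mu(Y^{-1}Y)$ is finite, then $\mu=0$.
\end{lem}

\begin{proof}
Let $h$ be the derived length of $N$.
Give weight $h-j$ to a factor $N^{(j)}$, for $0\le j\le h$, and weight $h+1$ to a coset other than
$N$.
We argue by induction on the total weight of $\bB$, for all words at the same time.
If some factor is the trivial subgroup, then $Y=\{1\}$, so assume otherwise.

Put $M_i=B_i'$ if $B_i$ is a subgroup, and $M_i=N$ if it is not.
Apply Lemma \ref{differences} to the $i$-th coordinate and to $M_i$.
The resulting box has smaller weight, and $1\in\Delta\subseteq Y^{-1}Y$.
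Hence $\mu(\Delta^{-1}\Delta)$ is finite, and $\mu(\Delta)=0$ by induction.
By changing one entry at a time, we deduce that
\begin{equation}
\label{classes}
\mu(\omega(x)^{-1}\omega(x'))=0
\qquad\text{if $x,x'\in\bB$ and $x_iM_i=x_i'M_i$ for all $i$.}
\end{equation}
If no factor is a subgroup, we are done.

Otherwise $1\in Y$, so that $Y\subseteq Y^{-1}Y$.
Let $M=B_k$ be the smallest of the factors which are subgroups.
Conjugation by $M$ fixes every element of $B_i$ modulo $M_i$, for all $i$.
So by (\ref{classes}) and Lemma \ref{standard}(ii), the map $y\mapsto\mu(\omega(y,s))$ is a
homomorphism on $M$, for every choice $s$ of the other entries.
Its image is finite and therefore zero.
Thus $\mu(Y)=0$.
\end{proof}

\section{Proof of Theorems A and B}
\label{proofs}

Throughout the proof of Theorem B, a {\em line} is a one-dimensional subspace of $K^2$.

\begin{dfn}
Let $V$ be a vector space over $K$, and let $Z\subseteq V\otimes K^2$.
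The {\em support} of $Z$ is the smallest subspace $U$ of $K^2$ such that $Z\subseteq V\otimes U$,
and the {\em rank} of $Z$ is $\dim U$.
\end{dfn}

A single element has rank at most $1$ precisely when it is a simple tensor.
We will use the following observation repeatedly:
\begin{enumerate}
\item[$(*)$]
If $e,e'\in K^2$ are linearly independent, $w\ne0$, and $w\otimes e+w'\otimes e'$ has rank at most
$1$, then $w'\in Kw$.
\end{enumerate}

\begin{proof}[Proof of Theorem B]
By passing to $G/\omega(G)'$, we may assume that $G$ is soluble.
Define the rank of a box $\bB$ to be the rank of $f(\bB_\omega)$, and suppose for a contradiction
that $G^n$ has rank $2$.

Choose $d_1,\ldots,d_n\ge0$ with the largest possible sum such that the box
$\bN=N_1\times\cdots\times N_n$, where $N_i=G^{(d_i)}$, has rank $2$.
In terms of trees, we are grafting $\delta_{d_i}$ onto the $i$-th leaf.
This choice is possible, since every $d_i$ must be smaller than the derived length of $G$.
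By maximality, there are lines $\ell_1,\ldots,\ell_n$ such that
\begin{equation}
\label{lines}
f(\omega(N_1,\ldots,N_{k-1},N_k',N_{k+1},\ldots,N_n))\subseteq W\otimes\ell_k
\qquad\text{for $k=1,\ldots,n$.}
\end{equation}
Neither (\ref{lines}) nor the hypothesis of the theorem is affected if we rearrange $\omega$.

Let us say that a box $\bB\subseteq\bN$ has {\em depth} $r$ if $B_i$ is a coset of $G^{(r)}$
whenever $d_i<r$, and $B_i=N_i$ whenever $d_i\ge r$.
We claim that for every $r$ there is a box of depth $r$ which has rank $2$ for some rearrangement
of $\omega$.
This is the desired contradiction, since for large $r$ such a box is a single tuple, and so has rank
at most $1$ by hypothesis.

The box $\bN$ has depth $0$.
Let then $\bB$ be a box of depth $r$ and rank $2$, and put $N=G^{(r)}$.
We reach depth $r+1$ in two steps.
In both of them we apply Lemma \ref{action} at a vertex with label $\alpha$, taking $M=N$; this
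preserves the rank of the box and the shape of its factors.
Having done so, we let $V$ be the space of all functions from $\bS$ to $W$.
For $a\in\alpha(\bN)$, we regard the function $F_a(s)=f(\omega(a,s))$ on $\bS$ as an element of
$V\otimes K^2$.
By (\ref{cocycle}),
\begin{equation}
\label{F}
F_{ua}(s)=F_u(s)+F_a(s\cdot u)
\qquad\text{for $u\in N\cap\alpha(\bN)$, $a\in\alpha(\bN)$, $s\in\bS$.}
\end{equation}

\medskip
\noindent
{\em Step 1. The factors $B_k=N$ with $d_k=r$ can be replaced, one at a time, by cosets of $N'$
in $N$, without lowering the rank.}

The box remains $N$-stable throughout this process.
So Lemma \ref{action} applies to the $k$-th leaf, with $M_j=N$ for all $j$.
For $y\in N$, let $U(y)$ be the support of $\{F_{yu}\mid u\in N'\}$.
We need an element $y$ with $U(y)=K^2$.
If there is none, then $U(y)$ and $U(z)$ are two different lines for some $y,z\in N$.

For $u\in N'$ we have $F_u(s\cdot y)=F_{yu}(s)-F_y(s)$.
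Hence $F_u\in V\otimes U(y)$, and in the same way $F_u\in V\otimes U(z)$.
Thus $F_u=0$, and by (\ref{F}), $F_g$ only depends on the coset $gN'$, for all $g\in N$.
In particular, $F_y=w\otimes e$ and $F_z=w'\otimes e'$, where $w,w'\ne0$ and $e,e'$ are linearly
independent.
The equality $F_{yz}=F_{zy}$ reads
\[
w(s)\otimes e+w'(s\cdot y)\otimes e'=w'(s)\otimes e'+w(s\cdot z)\otimes e,
\]
so $w'$ is invariant under $y$, and $F_{yz}=w\otimes e+w'\otimes e'$.
Since $U(yz)\ne K^2$, it follows from $(*)$ that $w'=\lambda w$ with $\lambda\ne0$.
Hence $w$ is invariant under $y$ as well, and (\ref{F}) yields
\[
F_{y^jz}=w\otimes(je+\lambda e')\qquad\text{for all $j\ge0$.}
\]
Evaluating at a point $s$ with $w(s)\ne0$, we obtain elements of $f(G_\omega)$ supported on
infinitely many different lines, contrary to hypothesis.

\medskip
\noindent
{\em Step 2. The factors $B_i$ with $d_i<r$ can be shrunk to cosets of $N'$, without lowering the
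rank.}

Call a vertex {\em shallow} if $d_i<r$ for every indeterminate $x_i$ in its label.
After Step 1, the factor at each non-shallow leaf is $N$-invariant and lies in a single coset of
$N'$ in $N$.
Since $N/N'$ is abelian and every factor lies in a coset of $N$, induction on the height shows that
the values at any non-shallow vertex lie in a single coset of $N'$ in $N$.

Consider the shallow vertices with no other shallow vertex below them.
We treat these one at a time, starting with those closest to the root, and in each case we shrink
all the factors above the vertex.
Let $p$ be the vertex being treated, with label $\alpha$, and let $I$ be the set of indices of the
indeterminates of $\alpha$.

If $p$ is not the root, then its companion $q_1$ is not shallow.
The shallow vertices above $q_1$ are farther from the root than $p$, so they have not been treated
yet, and all factors above $q_1$ are $N$-invariant.
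Also, all factors of the box are $N'$-invariant.
Hence Lemma \ref{action} applies at $p$, with $M_1=N$ and $M_j=N'$ for $j\ge2$.
If $p$ is the root, it applies trivially.

Now $\bA$ is a product of cosets of $N$.
Put $Y=\bA_\alpha$, and write $F_x$ instead of $F_{\alpha(x)}$ for $x\in\bA$.
If some $F_x$ has rank $2$, then we can replace the factors of $\bA$ by the cosets of $N'$
containing the entries of $x$.
So assume that every $F_x$ has rank at most $1$.
Since the set $\{F_x\mid x\in\bA\}$ has rank $2$, the map $x\mapsto F_x$ is not constant.

We first prove that $F_x\in w\otimes K^2$ for a fixed $w\in V$.
For every line $\ell\in\{\ell_k\mid k\in I\}$, choose a generator $e_\ell$, and let $x_\ell$ denote
the part of $x$ formed by the entries $x_k$ with $\ell_k=\ell$.
We have $N\le N_k'$ for $k\in I$.
So by Lemma \ref{standard}(i) and (\ref{lines}), changing $x_\ell$ changes $F_x$ by an element of
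$V\otimes\ell$.
For $\ell\ne\ell'$, the mixed second differences with respect to $x_\ell$ and $x_{\ell'}$ lie in
both $V\otimes\ell$ and $V\otimes\ell'$, and so they vanish.
Therefore, for any base point $o\in\bA$,
\begin{equation}
\label{sum}
F_x=F_o+\sum_\ell w_\ell(x_\ell)\otimes e_\ell,
\end{equation}
for some $V$-valued functions $w_\ell$ with $w_\ell(o_\ell)=0$.

Choose a line $\ell^*$ such that $F_x$ really depends on $x_{\ell^*}$, and then choose $o$ with
$F_o\notin V\otimes\ell^*$.
Write $F_o=w\otimes e$, so that $w\ne0$ and $e\notin\ell^*$.
By $(*)$, the function $w_{\ell^*}$ takes its values in $Kw$.
Hence, by changing only $o_{\ell^*}$, we find a point $o'$ with $F_{o'}=w\otimes e'$ and
$0\ne e'-e\in\ell^*$.
Any line $\ell\ne\ell^*$ misses $e$ or $e'$, so $(*)$ shows that $w_\ell$ also takes its values in
$Kw$.
We conclude that
\[
F_a=w\otimes v(a)\qquad\text{for all $a\in Y$,}
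\]
where $v:Y\to K^2$ is a non-constant map whose image spans $K^2$.

The set $v(Y)$ is finite.
Indeed, given $\ell$, choose $x$ with $v(\alpha(x))\notin\ell$.
As $x_\ell$ varies, the vector $v(\alpha(x))$ stays in a non-trivial coset of $\ell$, and different
points of this coset span different lines.
Evaluating at a point where $w$ does not vanish, we see that the lines which occur are among
$L_1,\ldots,L_m$.
So each $w_\ell$ in (\ref{sum}) takes at most $m$ values.

Finally, we show that the differences of $v$ come from a homomorphism.
For $k\in I$, let $D_k$ be the intersection of $N$ with the subgroup obtained from $\alpha(\bN)$ on
replacing $N_k$ by $N_k'$.
Let $D$ be the product of the normal subgroups $D_k$.
By Lemma \ref{standard}(i), we have $YY^{-1}\subseteq D$.
Let $u\in D_k$, and choose $a\in Y$ with $v(a)\notin\ell_k$.
By (\ref{lines}) and Lemma \ref{standard}(i), applied with $\alpha$ regarded as an indeterminate,
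both $F_u$ and $F_{ua}-F_a$ lie in $V\otimes\ell_k$.
Now (\ref{F}) gives $w(s\cdot u)=w(s)$ for all $s\in\bS$.
Thus $w$ is invariant under $D$.

It then follows from (\ref{F}) that $H=\{u\in D\mid F_u\in w\otimes K^2\}$ is a subgroup, and that
the formula $F_u=w\otimes\mu(u)$ defines a homomorphism $\mu:H\to K^2$.
If $a,a'\in Y$ and $u=a'a^{-1}$, then
\[
F_u(s)=F_{a'}(s)-F_a(s\cdot u)=w(s)\otimes(v(a')-v(a)).
\]
So $YY^{-1}\subseteq H$, and $\mu(YY^{-1})=v(Y)-v(Y)$ is finite and different from $\{0\}$.
But $Y^{-1}$ is the set of values of an outer commutator word on a product of cosets of $N$, so
this contradicts Lemma \ref{concise}.
This completes Step 2, and with it the proof of the theorem.
\end{proof}

In order to deduce Theorem A, we need an elementary fact about conjugacy classes.

\begin{lem}
\label{conjugates}
If the conjugacy class of $x\in G$ is contained in the union of $m$ cyclic subgroups, then
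$\langle x\rangle$ has at most $m$ conjugates.
\end{lem}

\begin{proof}
It suffices to see that two conjugates of $x$ in the same cyclic subgroup $\langle c\rangle$
generate the same subgroup.
This is clear if $x$ has finite order.
If it fails for $x$ of infinite order, we may assume that $x=c^a$ and $x^t=c^b$, where $t\in G$ and
$0<|b|<|a|$.
Put $y_j=x^{t^j}$.
Then $y_{j+i}^{a^i}=y_j^{b^i}$ for all $i,j\ge0$.
One of the covering subgroups, say $\langle d\rangle$, contains $y_j$ for infinitely many $j$.
If we write $y_j=d^{n_j}$ for these $j$, then the positive integers $|n_j|$ are strictly
decreasing, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $X=G_\omega$ and $A=\omega(G)$.
We fix a non-principal ultrafilter on $\N$, with respect to which all ultraproducts are taken.

(i)
A finite-by-cyclic group is a finite union of cosets of a cyclic subgroup.
Conversely, let $X\subseteq g_1C_1\cup\cdots\cup g_mC_m$, with every $C_i$ cyclic.
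We may assume that, for each $i$, either $C_i=1$ or $X\cap g_iC_i$ is infinite.
In the latter case, write $C_i=\langle c\rangle$, and choose $m+1$ different elements
$g_ic^{n_0},\ldots,g_ic^{n_m}$ of $X$.
After conjugation by any element of $G$, two of them lie in the same coset $g_jC_j$.
So, if $z_i$ is the power of $c$ with exponent $\prod_{a<b}(n_a-n_b)$, then all conjugates of $z_i$
lie in $C_1\cup\cdots\cup C_m$.
The element $z_i$ belongs to $A$ and has infinite order, and by Lemma \ref{conjugates} it has
finitely many conjugates.

Consequently, the normal closure of all the $z_i$ is finitely generated and centre-by-finite.
Let $B$ be a characteristic free abelian subgroup of finite index in it.
Then $B\trianglelefteq G$ and $X$ is finite modulo $B$, so $A/B$ is finite because $\omega$ is
concise.

Every $x\in X$ acts on $B$ as a matrix of finite order, and of determinant $1$, since $x\in G'$.
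If this matrix were not the identity, then $[x,B]$ would have rank at least $2$.
But the coset $x[x,B]=x^B$ is contained in $X$, and a free abelian group of rank at least $2$ is
not a finite union of cosets of cyclic subgroups.
Hence $B\le Z(A)$, and $A'$ is finite by Schur's Theorem \cite[10.1.4]{Rob}.

Since $A$ is finitely generated, it remains to exclude an epimorphism $f:A\to\Z^2$.
If there is one, then $f(X)$ lies in finitely many affine lines $u_i+L_i$ of $\Q^2$.
Let $\Q^*$ be the ultrapower of $\Q$, and put $W=\Q^*/\Q$.
The set of values of $\omega$ in the cartesian power $G^\N$ is $X^\N$, and $f$ induces a
homomorphism $A^\N\to W\otimes\Q^2$ which sends $X^\N$ into the union of the subspaces
$W\otimes L_i$.
By Theorem B, it sends $X^\N$ into a single $W\otimes L$.
Let $\lambda$ be a linear form on $\Q^2$ with kernel $L$.
Then every sequence in $\lambda f(X)$ is constant on a member of the ultrafilter, and so
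$\lambda f(X)$ is finite.
By Lemma \ref{concise}, applied to $G/A'$ with all factors equal to the whole group, we get
$\lambda f=0$.
This is impossible, since $f$ is onto.

(ii)
In this part, `bounded' means bounded in terms of $m$ and $\omega$.
Let $X\subseteq C_1\cup\cdots\cup C_m$.
On replacing $C_i$ by $\langle X\cap C_i\rangle$, we may assume that the $C_i$ generate $A$.

We claim that $A$ can map onto $(\Z/q\Z)^2$, for a prime power $q$, only if $q$ is bounded.
Otherwise there are groups $G_j$ satisfying the hypothesis, and epimorphisms
$\omega(G_j)\to(\Z/q_j\Z)^2$, where the prime powers $q_j$ tend to infinity.
Let $P$ be the cartesian product of the $G_j$, and let $R$ be the ultraproduct of the rings
$\Z/q_j\Z$.
We get a homomorphism $\omega(P)\to R^2$ which sends $P_\omega$ into the union of $m$ cyclic
$R$-submodules.
Since $\Z/q_j\Z$ is a local ring, each $G_j$ has two values of $\omega$ whose images have
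invertible determinant, and so the same is true of $P$.
As $R$ has characteristic $0$, it has a prime ideal containing no positive integer.
Hence there is a ring homomorphism from $R$ to a field $K$ of characteristic $0$.
The composite $\omega(P)\to K^2$ contradicts Theorem B with $W=K$, and the claim is proved.

By the structure of finitely generated abelian groups, there is then an integer $\nu\ge1$,
depending only on $m$ and $\omega$, such that $(A/A')^\nu$ is cyclic.
Let $T/A'$ be the kernel of the $\nu$-th power map of $A/A'$.
Then $T$ is characteristic in $A$, the quotient $A/T$ is cyclic, and $|T/A'|\le\nu^m$.
So we only have to bound $|A'|$.

Let $B$ be the intersection of all subgroups of $A$ of index at most $m$.
Since $A$ is generated by $m$ elements, both $k=|A:B|$ and the number of generators of $B$ are
bounded.
By Lemma \ref{conjugates}, $B$ normalizes $\langle x\rangle$ for every $x\in X$, and therefore
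$B'\le Z(A)$.
If $b\in B$ and $x\in X$, then $[b,x]$ commutes with $x$, so that
\[
[b^k,x]\equiv[b,x]^k=[b,x^k]\equiv1\pmod{B'}.
\]
Thus $B^kB'/B'$ is a central subgroup of $A/B'$ of bounded index, and $|A'/B'|$ is bounded by
Schur's Theorem.
It follows that $(B\cap T)/B'$ has bounded order, say $l$, while $B/(B\cap T)$ is cyclic.
Since $B'$ is central, the commutator map of $B$ is bimultiplicative.
Hence $B'$ is an abelian group generated by boundedly many elements of order dividing $l$.
This bounds $|B'|$, and so also $|A'|$.

Finally, let $G$ be profinite, with $X$ covered by $m$ procyclic subgroups, and let $A$ now be the
closure of $\omega(G)$.
By applying the above to the finite continuous quotients of $G$, we see that $A'$ has bounded
order, that $A$ is topologically generated by $m$ elements, and that $(A/A')^\nu$ is procyclic.
So the subgroup $T$ can be defined as before.
\end{proof}

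\section{Appendix: Coverings by Chernikov subgroups}

Recall that a group is {\em Chernikov} if it has a subgroup of finite index which is a direct
product of finitely many Pr\"ufer groups.
For coverings by such subgroups no information about the word is needed beyond conciseness.
In particular, the following extension of \cite{RS} applies to all outer commutator words.

\begin{thm}
Let $\omega$ be a concise word.
If $G_\omega$ is contained in the union of finitely many cosets of Chernikov subgroups of $G$, then
$\omega(G)$ is Chernikov.
\end{thm}

\begin{proof}
The cosets of Chernikov subgroups, together with the empty set, form a family which is closed under
intersections and satisfies the descending chain condition.
By K\"onig's Lemma, the same is true of the family of their finite unions.
So there is a smallest such union $Z$ containing $G_\omega$, and $Z$ is invariant under conjugation.
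Write $Z=g_1D_1\cup\cdots\cup g_rD_r$, where the $D_i$ are divisible abelian Chernikov groups, and
none of these cosets contains another.

Suppose that $gE\subseteq Z$, where $E$ is a divisible abelian subgroup.
By B.H. Neumann's Lemma \cite{Neu}, in any finite covering of a group by cosets, one of the
subgroups involved has finite index.
Since $E$ has no proper subgroups of finite index, $gE$ is contained in some $g_iD_i$.
Thus the $g_iD_i$ are precisely the maximal cosets of divisible abelian subgroups inside $Z$, and
$G$ permutes the finitely many subgroups $D_i$ by conjugation.

A divisible group acts trivially on every finite set, so the $D_i$ normalize one another.
Hence $D=D_1\cdots D_r$ is a normal Chernikov subgroup of $G$.
Now $\omega$ takes finitely many values in $G/D$, so $\omega(G)D/D$ is finite, and $\omega(G)$ is
Chernikov.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
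C. Acciarri and P. Shumyatsky,
On profinite groups in which commutators are covered by finitely many subgroups,
{\em Math. Z.} {\bf 274} (2013), 239--248.

\bibitem{AS2}
C. Acciarri and P. Shumyatsky,
On verbal subgroups in finite and profinite groups,
arXiv:1703.00979.

\bibitem{CN}
G. Cutolo and C. Nicotera,
Verbal sets and cyclic coverings,
{\em J. Algebra} {\bf 324} (2010), 1616--1624.

\bibitem{DMS}
E. Detomi, M. Morigi and P. Shumyatsky,
On countable coverings of word values in profinite groups,
{\em J. Pure Appl. Algebra} {\bf 219} (2015), 1020--1030; arXiv:1309.0636.

\bibitem{FM}
G.A. Fern\'andez-Alcober and M. Morigi,
Outer commutator words are uniformly concise,
{\em J. London Math. Soc. (2)} {\bf 82} (2010), 581--595; arXiv:0911.3048.

\bibitem{FMS}
G.A. Fern\'andez-Alcober, M. Morigi and P. Shumyatsky,
Procyclic coverings of commutators in profinite groups,
{\em Arch. Math.} {\bf 103} (2014), 101--109.

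\bibitem{FS}
G.A. Fern\'andez-Alcober and P. Shumyatsky,
On groups in which commutators are covered by finitely many cyclic subgroups,
{\em J. Algebra} {\bf 319} (2008), 4844--4851.

\bibitem{Neu}
B.H. Neumann,
Groups covered by permutable subsets,
{\em J. London Math. Soc.} {\bf 29} (1954), 236--248.

\bibitem{Rob}
D.J.S. Robinson,
{\em A Course in the Theory of Groups}, 2nd edition, Springer, 1996.

\bibitem{RS}
J.R. Rog\'erio and P. Shumyatsky,
A finiteness condition for verbal subgroups,
{\em J. Group Theory} {\bf 10} (2007), 811--815.

\bibitem{Wil}
J.C.R. Wilson,
On outer-commutator words,
{\em Canad. J. Math.} {\bf 26} (1974), 608--620.

\end{thebibliography}

\end{document}
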